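\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage, charter}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}

\title{\textbf{Approximating Vertex Cover\\ in Subdense Hypergraphs without Recursion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum vertex cover problem in $k$-uniform hypergraphs with average degree $\bar d$ and maximum degree $\Delta$. Cardinal, Karpinski, Schmied and Viehmann gave a randomized algorithm whose approximation factor is arbitrarily close to $k/(1+(k-1)\frac{\bar d}{k\Delta})$, and which runs in polynomial time for fixed $k$ and $\Delta=\Omega(n^{k-1}/\log n)$. Their proof rests on two nested recursive sampling procedures. We give a short, self-contained proof that uses one nonadaptive sample, followed by the classical primal-dual algorithm started from uniform prices. The argument works for every $k$ and improves the exponent of the running time. Since pairwise independent samples suffice, the algorithm can also be made deterministic.
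\end{abstract}

\section{Introduction}

In the \emph{Vertex Cover problem} we are given a hypergraph, and we look for a smallest set of vertices that meets every edge. When all edges have $k$ vertices, the union of a maximal family of disjoint edges is within a factor $k$ of the optimum. The primal-dual algorithm of Bar-Yehuda and Even~\cite{BE81} achieves the same factor.

No better constant is expected in general. For $k\geq 3$, Dinur, Guruswami, Khot and Regev~\cite{DGKR05} showed that the factor $k-1-\eps$ is NP-hard to achieve. Khot and Regev~\cite{KR08} obtained hardness $k-\eps$ under the Unique Games Conjecture. Recent preprints remove that assumption for $k\geq 4$~\cite{KM26} and for $k=2$~\cite{O26}.

Dense instances are easier, as was shown by Karpinski and Zelikovsky~\cite{KZ97} for graphs and by Bar-Yehuda and Kehat~\cite{BK04} for hypergraphs. Imamura and Iwama~\cite{II05} introduced recursive sampling to obtain a factor depending on the average and maximum degree, in graphs of maximum degree $\Omega(n\log\log n/\log n)$. Cardinal, Karpinski, Schmied and Viehmann first relaxed this degree condition~\cite{CKSV10a}, and then extended the method to hypergraphs~\cite{CKSV10}. The main theorem of the latter paper is the subject of this note.

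\subsection{Definitions}

Throughout, $G=(V,E)$ is a \emph{$k$-uniform hypergraph}, that is, $E\subseteq\binom Vk$. It has $n$ vertices and $m\geq 1$ edges, and $k\geq 2$ need not be constant. The \emph{degree} of a vertex is the number of edges containing it. We write $\Delta$ for the maximum degree and $\bar d=km/n$ for the average degree, and we set
$$
M:=\binom n{k-1},\qquad \psi:=\frac M\Delta\geq 1,\qquad \beta:=\frac{\bar d}{k\Delta}=\frac m{n\Delta}.
$$
For fixed $k$, we call $G$ \emph{subdense} if $\bar d=\Omega(n^{k-1}/\log n)$, which implies $\psi=O(\log n)$. We call $G$ \emph{regular} if all degrees are equal, which implies $\beta=1/k$.

The \emph{neighborhood} of a set $S$ of $k-1$ vertices is $N(S):=\{v\in V: S\cup\{v\}\in E\}$. We write $[t]$ for $\{1,\ldots,t\}$.

\subsection{Our Results}

Theorem~2 of~\cite{CKSV10} states that, for fixed $\eps>0$ and $k=o(\log n)$, a randomized algorithm achieves the factor $k/(1+(k-1)\beta)+\eps$ with high probability, in time $n^{O(1)}2^{O(k\psi\log\log k)}$. The term $n^{O(1)}$ there must be understood to include the cost of scanning the $m$ edges. This is automatic for fixed $k$, and we display the factor $m$ explicitly.

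In Section~\ref{sec:rand}, we prove this theorem with no restriction on $k$ and without the factor $\log\log k$. In Section~\ref{sec:det}, we remove the randomness. We do not revisit the other results of~\cite{CKSV10}, on $\ell$-wise dense hypergraphs and on lower bounds.

The proofs in~\cite{II05,CKSV10a,CKSV10} extract about $\beta n$ vertices that lie mostly in a minimum cover. In~\cite{CKSV10} this takes a bound on the degree sequence, a recursion on $k$, a second recursion on the residual hypergraph, a density estimate at each level, and a Chernoff bound on the number of wrong guesses. Our observation is that no large set has to be extracted. An edge that the optimum covers twice already improves the primal-dual bound by the required amount. An edge that the optimum covers once has $k-1$ vertices outside the cover, and such edges can be caught by plain uniform sampling.

The tools we combine are standard. Trying all subsets of a small sample is the exhaustive sampling of Arora, Karger and Karpinski~\cite{AKK95}. Neighborhoods of vertices outside the optimum, and the final comparison of the solution with $n$, are used in~\cite{KZ97,BK04,CKSV10}. Neighborhoods of random pieces of an independent set also appear in the container method; see for instance~\cite{N21}. The completion procedure is that of~\cite{BE81}, and its uniform start corresponds to the degree-weighted step of the layering technique~\cite[Section~2.2]{V01}. The derandomization is the two-point sampling of Chor and Goldreich~\cite{CG89}.

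\section{A Nonrecursive Algorithm for Near-Regular Hypergraphs}
\label{sec:rand}

This section is devoted to the following statement.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given $\eps\in(0,1]$ and a $k$-uniform hypergraph, returns a vertex cover whose size, with probability at least $1-2^{-n}$, is within a factor
$$
\frac{k+\eps}{1+(k-1)\frac{\bar d}{k\Delta}}\ \leq\ \frac{k}{1+(k-1)\frac{\bar d}{k\Delta}}+\eps
$$
of the minimum. It runs in time $m\,n^{O(1)}2^{O(k\psi/\eps)}$, where the implied constants are absolute.
\end{theorem}

For fixed $\eps$, this time is polynomial in the input size when $k\psi=O(\log n)$, and quasi-polynomial when $k\psi$ is polylogarithmic. The case $\beta=1/k$ reads as follows.

\begin{corollary}
\label{cor:regular}
For fixed $k$ and $\eps>0$, Vertex Cover in subdense regular $k$-uniform hypergraphs has a randomized polynomial-time approximation algorithm with factor $k/(2-1/k)+\eps$.
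\end{corollary}

\subsection{Outline}

For the analysis, we fix a minimum vertex cover $C$. We call an edge \emph{single} if it contains exactly one vertex of $C$. For $W\subseteq C$, we let $u(W)$ be the number of single edges disjoint from $W$.

We first show how to complete any $W\subseteq C$ to a vertex cover so that, compared with the trivial bound $k|C|$, we save $(k-1)/\Delta$ for every edge except these $u(W)$. We then show that a small random sample yields a set $W\subseteq C$ for which $u(W)$ is negligible.

\subsection{The completion procedure}

The procedure maintains a \emph{price} $y_e$ on each edge $e$ not covered by $W$. The \emph{load} $L(v)$ of a vertex $v$ is the sum of the current prices of these edges that contain $v$.

\medskip
\noindent\textbf{Procedure $\mathit{Complete}(G,W)$}\\[1ex]
Input: a $k$-uniform hypergraph $G=(V,E)$ of maximum degree $\Delta$, and $W\subseteq V$
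\begin{enumerate}
\item let $F:=\{e\in E: e\cap W=\emptyset\}$, and set $y_e\gets 1$ for all $e\in F$
\item for each $e\in F$ in turn, increase $y_e$ by $\Delta-\max_{v\in e}L(v)$
\item return $X:=W\cup T$, where $T:=\{v\in V: L(v)=\Delta\}$
\end{enumerate}

\begin{lemma}
\label{lem:complete}
The set $X$ is a vertex cover of $G$. If $W\subseteq C$, then
$$
|X|\leq k|C|-(k-1)\,\frac{m-u(W)}{\Delta}.
$$
\end{lemma}

\begin{proof}
After step~1 every load is at most $\Delta$. Step~2 preserves this property and lowers no price. Once an edge $e\in F$ has been processed, one of its vertices has load $\Delta$. Hence $T$ covers $F$, and $X$ covers $E$.

Suppose now that $W\subseteq C$. Let $Y$ be the sum of the final prices, and let $q$ be the number of edges of $F$ with at least two vertices in $C$. We sum the loads first over $V$, and then over $C\setminus W$. Since the edges of $F$ avoid $W$ and have price at least $1$, this gives
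$$
\Delta|T|\leq kY
\qquad\text{and}\qquad
\Delta(|C|-|W|)\geq\sum_{e\in F}y_e\,|e\cap C|\geq Y+q.
$$
Therefore
$$
|X|\leq |W|+k\left(|C|-|W|-\frac q\Delta\right)\leq k|C|-(k-1)\,\frac{\Delta|W|+q}{\Delta}.
$$
Finally, at most $\Delta|W|$ edges meet $W$, and $|F|=u(W)+q$. Thus $\Delta|W|+q\geq m-u(W)$.
\end{proof}

\subsection{The sampling step}

Given a list $S_1,\ldots,S_t$ of $(k-1)$-subsets of $V$, we define
$$
W^*:=\bigcup_{i\,:\,S_i\cap C=\emptyset}N(S_i).
$$
If $S_i$ avoids $C$, then $C$ can cover an edge $S_i\cup\{v\}$ only by containing $v$. Hence $W^*\subseteq C$.

\begin{lemma}
\label{lem:sample}
If $S_1,\ldots,S_t$ are independent and uniformly distributed in $\binom V{k-1}$, then $\mathbb E[u(W^*)]\leq |C|M/t$.
\end{lemma}

\begin{proof}
For $v\in C$, let $A_v$ be the family of sets $e\setminus\{v\}$, where $e$ ranges over the single edges containing $v$, and let $a_v:=|A_v|$. These $a_v$ edges are disjoint from $W^*$ exactly when $v\notin W^*$, that is, when no $S_i$ belongs to $A_v$. Hence
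\begin{equation}
\label{eq:expect}
\mathbb E[u(W^*)]=\sum_{v\in C}a_v\Pr[\text{no $S_i$ belongs to $A_v$}].
\end{equation}
The term for $v$ is $a_v(1-a_v/M)^t\leq a_v\exp(-ta_v/M)\leq M/t$, because $x\exp(-x)\leq 1$.
\end{proof}

\subsection{Combining the two steps}

We do not know which of the sets $S_i$ avoid $C$, so we try every possibility.

\medskip
\noindent\textbf{Algorithm $\mathit{Cover}(G,S_1,\ldots,S_t)$}\\[1ex]
Input: a $k$-uniform hypergraph $G=(V,E)$ and a list of $(k-1)$-subsets of $V$
\begin{enumerate}
\item for each $J\subseteq[t]$, run $\mathit{Complete}\left(G,\bigcup_{i\in J}N(S_i)\right)$
\item return the smallest of the resulting covers
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run $\mathit{Cover}$ on $t:=\lceil 2k\psi/\eps\rceil$ independent uniform samples, and call its output $X$. Since $M=\psi\Delta$, Lemma~\ref{lem:sample} and Markov's inequality show that
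\begin{equation}
\label{eq:good}
u(W^*)\leq\frac{2|C|M}{t}\leq\frac{\eps\Delta|C|}{k}
\end{equation}
with probability at least $1/2$. Suppose that (\ref{eq:good}) holds. The set $W^*$ is among those tried, and $m/\Delta=\beta n\geq\beta|X|$. Lemma~\ref{lem:complete} therefore gives
$$
|X|\leq(k+\eps)|C|-(k-1)\frac m\Delta\leq(k+\eps)|C|-(k-1)\beta|X|.
$$
Solving for $|X|$ yields the stated factor.

Keeping the best of $n$ independent runs reduces the failure probability to at most $2^{-n}$. In total we compute $nt$ neighborhoods and make $n2^t$ calls to $\mathit{Complete}$, each in time $m\,n^{O(1)}$.
\end{proof}

\section{Derandomization}
\label{sec:det}

The proof of Theorem~\ref{thm:main} is now complete. Because its sample is drawn all at once, a little more work gives a stronger result.

\begin{theorem}
\label{thm:det}
The approximation factor of Theorem~\ref{thm:main} is achieved by a deterministic algorithm in time $(nm)^{O(1)}2^{O(k\psi/\eps)}$. In particular, Corollary~\ref{cor:regular} holds with a deterministic algorithm.
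\end{theorem}

\begin{proof}
Let $t$ be as before. It suffices to run $\mathit{Cover}$ on a few lists of length at most $t$, one of which satisfies~(\ref{eq:good}). If $t\geq M$, we use the list of all $(k-1)$-sets, for which $u(W^*)=0$.

Otherwise, we choose a prime $p$ with $M<p\leq 2M$ by Bertrand's postulate, and label the $(k-1)$-sets by distinct elements of $\mathbb Z_p$. For each pair $(r,s)\in\mathbb Z_p^2$, we list the sets with labels $r+is$ for $i\in[t]$, skipping the residues that are not labels.

If $(r,s)$ is uniformly random, then the residues $r+is$ are uniform and pairwise independent, since $t<p$. Let $v\in C$ with $a_v>0$. The number of indices $i$ for which $r+is$ labels a member of $A_v$ has mean $\mu=ta_v/p$ and variance at most $\mu$. By Chebyshev's inequality, it is zero with probability at most $1/\mu$. Identity~(\ref{eq:expect}) holds for any random list, so
$$
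\mathbb E[u(W^*)]\leq\frac{|C|p}{t}\leq\frac{2|C|M}{t}.
$$
Hence one of the $p^2$ lists satisfies~(\ref{eq:good}), and we try them all. The prime and the lists can be constructed in time polynomial in $n$ and $M$. As $M=\psi\Delta\leq\psi m$, the time bound follows.
\end{proof}

\end{document}
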